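\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hn}{\mathscr{H}^{\oplus n}}
\newcommand{\D}{\mathscr{D}^H}
\newcommand{\Gb}{\overline{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the characterization of Wiener integrability\\
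for fractional processes in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of \v{C}oupek, Maslowski, and Ondrej\'at identifies the deterministic integrands for a cylindrical fractional process from a finite Wiener chaos with $\gamma$-radonifying operators, provided that the target Banach space is $n$-good and has the approximation property. In this article, a short proof of the theorem is given, and the approximation property is shown to be unnecessary. The proof uses neither hypercontractivity nor decoupling. It rests on one tail inequality, which is obtained by interpolating a trigonometric polynomial at pairs of perpendicular angles.
\end{abstract}

\section{Introduction}

This article is concerned with Wiener integrals that take values in a Banach space $X$. The integrator $Z$ is cylindrical over a Hilbert space $U$, and its covariance is
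\begin{equation}\label{eq:cov}
 \E Z_s(u)Z_t(v)=R_H(s,t)\langle u,v\rangle_U,\qquad
 R_H(s,t):=\tfrac12\left(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\right),
\end{equation}
where $H\in(0,1)$. The variables $Z_t(u)$ need not be Gaussian, but they are required to lie in the sum $\Hn$ of the Wiener chaoses of order at most $n$. Fractional Brownian motions, Rosenblatt processes, and Hermite processes all fit into this setting.

For Wiener processes, integrability in $X$ is described by $\gamma$-radonifying operators, see \cite{NW05}; for Gaussian fractional processes, see \cite{BNS12,IR14}. The setting above is that of \v{C}oupek, Maslowski, and Ondrej\'at \cite{CMO}. They call $X$ \emph{$n$-good} if any two orthonormal systems in $\Hn$ give comparable $L^2$-norms to sums with the same coefficients from $X$. For such a space, they prove that an integrand is integrable if an associated operator is $\gamma$-radonifying, and that every moment of the integral is then comparable with the norm of this operator \cite[Theorem 3.18]{CMO}. Their main theorem adds the converse when $X$ also has the approximation property \cite[Theorem 3.19]{CMO}. Both statements are contained in Theorem~\ref{thm:main} below, in which the approximation property is not assumed.

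The difficulty is that $n$-goodness concerns second moments of finite sums, whereas the integral is by definition merely a random variable in $X$ with prescribed one-dimensional projections. In \cite{CMO}, a hypercontractive moment inequality for vector-valued Gaussian polynomials is taken from \cite[Section 3.2]{PG}. It is extended first to small exponents and then to convergence in probability. Tightness and the approximation property are then used to reach the integral by finite sums.

Here the starting point is instead the inequality
\begin{equation}\label{eq:tail}
 \Prob(\|\xi\|_X>Ct)\le (2n+1)\,\Prob(\|\xi\|_X>t)^2,\qquad t>0,
\end{equation}
where $C$ depends only on $n$. It is proved in Proposition~\ref{prop:tail}, by interpolation and a union bound, for every random variable $\xi$ whose projections lie in $\Hn$. Iteration of \eqref{eq:tail} gives at once the finiteness of all moments, their equivalence, and the passage from convergence in probability to convergence of moments. Since $\xi$ is now known to be square integrable, its conditional expectations supply the approximating finite sums.

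The consequences of \eqref{eq:tail} just listed are not new. Integrability of Gaussian chaos in a Banach space goes back to Borell \cite{Bor78}, and its expansion into finite sums is due to Arcones and Gin\'e \cite[Theorem 3.1]{AG93}. Basse-O'Connor \cite{Bas11} derives the equivalence of moments, under the same assumption on projections, from the corresponding inequality for Rademacher polynomials and the central limit theorem. These results could also be used to remove the approximation property. Maas \cite{Maa10} describes vector-valued chaos by iterated $\gamma$-radonifying norms, using decoupling and the Kahane--Khinchine inequality. None of these tools is needed below.

The idea of squaring a tail probability by rotating two independent copies of a Gaussian vector is Fernique's \cite{Fer70}, and an inequality of the shape \eqref{eq:tail} for Rademacher sums is Kahane's \cite[Chapter 2]{Kah85}. The use of a whole family of rotations is a device of Maurey and Pisier \cite{Pis86}. That it turns polynomials into trigonometric polynomials is exploited, for example, in \cite{EI20}. The step for which we know no earlier source is to arrange the interpolation nodes in independent pairs and to keep the better node of each pair. The resulting constants are far from optimal, which does not matter for the theorem.

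\medskip
\noindent\textit{Organization of the article.} Inequality \eqref{eq:tail} and its consequences are proved in Section~\ref{sec:prelim}. The integral is defined and the main theorem is proved in Section~\ref{sec:integration}. Appendix~\ref{sec:sobolev}, on which the theorem does not depend, contains a short proof that the scalar integrands form a homogeneous Sobolev space.

\section{Preliminaries}\label{sec:prelim}

This section contains the Gaussian analysis on which the theorem rests. Throughout it, $X$ is an arbitrary real Banach space and $n\ge1$ is an integer.

\begin{notation}
The space of strongly measurable $X$-valued random variables is denoted by $L^0(\Omega;X)$, and $\|\xi\|_p:=(\E\|\xi\|_X^p)^{1/p}$ for $0<p<\infty$. Hilbert spaces are identified with their duals. We write $a\eqsim b$ if each of $a,b$ is bounded by a constant multiple of the other. Finally, $N:=2n+1$.
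\end{notation}

\subsection{Tails and moments on a finite Wiener chaos}

Let $W$ be an isonormal Gaussian process over a separable infinite-dimensional Hilbert space $V$, and suppose that it generates the $\sigma$-field of $(\Omega,\mathscr{F},\Prob)$ up to null sets. The values of $W$ on an orthonormal basis form a sequence $g=(g_k)_{k\in\N}$ of independent standard Gaussian variables, which again generates $\mathscr{F}$ up to null sets. Let $\mathscr{P}_m$ be the finite-dimensional space of polynomials of degree at most $n$ in $g_1,\dots,g_m$. The \emph{finite Wiener chaos} $\Hn$ is the closure of $\bigcup_m\mathscr{P}_m$ in $L^2(\Omega)$. Equivalently, it is the sum of the Wiener chaoses of orders $0,\dots,n$; see \cite[Section 1.1.1]{Nua06}. Set
\[
 \Hn(X):=\left\{\xi\in L^0(\Omega;X)\,\middle|\,\langle\varphi,\xi\rangle\in\Hn\text{ for every }\varphi\in X^*\right\}.
\]
No integrability of $\|\xi\|_X$ is assumed in this definition.

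\begin{proposition}\label{prop:tail}
There is a constant $C\ge2$, depending only on $n$, such that inequality \eqref{eq:tail} holds for every $\xi\in\Hn(X)$.
\end{proposition}

\begin{proof}
\textit{Step 1: Interpolation.} Let $\theta_j:=j\pi/(2N)$ for $j=1,\dots,2N$. These are distinct points of $(0,\pi]$, and $\theta_{j+N}=\theta_j+\pi/2$ for $j\le N$. A non-zero trigonometric polynomial of degree at most $n$ has at most $2n$ zeros in a period. A trigonometric polynomial $p$ of degree at most $n$ is therefore determined, linearly, by its values at any $N$ of the points $\theta_j$. Thus for each $N$-element set $J\subset\{1,\dots,2N\}$ there are real numbers $c_j^J$, independent of $p$, with
\[
 p(0)=\sum_{j\in J}c_j^J\,p(\theta_j).
\]
Choose $C\ge2$ such that $\sum_{j\in J}|c_j^J|\le C$ for each of these finitely many sets $J$.

\textit{Step 2: Rotation.} Since $\xi$ is strongly measurable, we may assume that $X$ is separable and that $\xi=F(g)$ for a Borel map $F:\R^{\N}\to X$. On a product space, let $g'$ be an independent copy of $g$, and put
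\[
 g^\theta:=g\cos\theta+g'\sin\theta .
\]
By rotation invariance, $g^\theta$ and $g^{\theta+\pi/2}$ are independent copies of $g$ for every $\theta$. If $f$ is a real polynomial of degree at most $n$ in finitely many coordinates, then $\theta\mapsto f(g^\theta)$ is a trigonometric polynomial of degree at most $n$. Hence
\begin{equation}\label{eq:interp}
 f(g)=\sum_{j\in J}c_j^J\,f(g^{\theta_j})\qquad\text{for every }J.
\end{equation}
All the sequences $g^\theta$ have the same law, so this identity is preserved, almost surely, under $L^2$-limits with respect to that law. It therefore holds for $f=\varphi\circ F$ whenever $\varphi\in X^*$. As countably many functionals separate the points of $X$, identity \eqref{eq:interp} holds almost surely with $F$ in place of $f$.

\textit{Step 3: Choice of nodes.} Consider an outcome at which \eqref{eq:interp} holds for $F$. Suppose that, for each $j\le N$, at least one of the vectors $F(g^{\theta_j})$ and $F(g^{\theta_{j+N}})$ has norm at most $t$. Taking one such index from each pair produces a set $J$ for which \eqref{eq:interp} gives $\|F(g)\|_X\le Ct$. Consequently,
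\[
 \Prob(\|\xi\|_X>Ct)\le\sum_{j=1}^N
 \Prob\left(\|F(g^{\theta_j})\|_X>t,\ \|F(g^{\theta_j+\pi/2})\|_X>t\right)
 =N\,\Prob(\|\xi\|_X>t)^2. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:moments}
If $\xi\in\Hn(X)$ and $p,q\in(0,\infty)$, then $\|\xi\|_p\eqsim\|\xi\|_q<\infty$, with constants that depend only on $p$, $q$, and $n$.
\end{corollary}

\begin{proof}
Let $t>0$ satisfy $\Prob(\|\xi\|_X>t)\le 1/(2N)$, as every large $t$ does. The numbers $a_k:=N\Prob(\|\xi\|_X>C^kt)$ satisfy $a_0\le1/2$ and, by \eqref{eq:tail}, $a_{k+1}\le a_k^2$. Thus $a_k\le2^{-2^k}$ and
\begin{equation}\label{eq:quantile}
 \E\|\xi\|_X^q\le t^q\Big(1+\sum_{k=0}^\infty C^{(k+1)q}\,2^{-2^k}\Big)<\infty .
\end{equation}
If $\xi\neq0$, Markov's inequality permits the choice $t=(2N)^{1/p}\|\xi\|_p$. This gives one of the two estimates, and the other follows by exchanging $p$ and $q$.
\end{proof}

\begin{lemma}\label{lem:density}
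The space $\Hn(X)$ is the closure in $L^2(\Omega;X)$ of the finite sums $\sum_k\varepsilon_kx_k$ with $\varepsilon_k\in\Hn$ and $x_k\in X$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:moments}, $\Hn(X)$ is a subspace of $L^2(\Omega;X)$. It contains the finite sums, and it is closed because $\Hn$ is. Let $\xi\in\Hn(X)$. By martingale convergence, $\xi_m:=\E[\xi\,|\,g_1,\dots,g_m]$ tends to $\xi$ in $L^2(\Omega;X)$. (This holds in every Banach space, since it holds for simple functions and conditional expectations are contractions.)

Integrating out variables does not raise the degree of a polynomial. By continuity, conditioning on $g_1,\dots,g_m$ therefore maps $\Hn$ into $\mathscr{P}_m$, and so $\langle\varphi,\xi_m\rangle\in\mathscr{P}_m$ for every $\varphi\in X^*$. If $\varepsilon_1,\dots,\varepsilon_d$ is an orthonormal basis of $\mathscr{P}_m$, testing against functionals shows that $\xi_m=\sum_{k=1}^d\varepsilon_k\,\E[\varepsilon_k\xi_m]$, which is a finite sum.
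\end{proof}

\subsection{Radonifying operators}

Let $\mathcal{U}$ be a Hilbert space. An operator $A:\mathcal{U}\to X$ of finite rank can be written as $A=\sum_{k=1}^m\langle\,\cdot\,,h_k\rangle x_k$ with $h_1,\dots,h_m$ orthonormal, and one sets
\[
 \|A\|_{\gamma(\mathcal{U};X)}:=\Big\|\sum_{k=1}^m g_kx_k\Big\|_2 .
\]
The space $\gamma(\mathcal{U};X)$ of \emph{$\gamma$-radonifying operators} is the completion of the finite-rank operators in this norm. Two standard facts are used; see \cite[Section 3 and Theorem 6.2]{Nee10}. First, $\gamma(\mathcal{U};X)$ embeds contractively into the space of bounded operators. Second, it has the \emph{ideal property}: if $A\in\gamma(\mathcal{U};X)$ and $S:\mathcal{V}\to\mathcal{U}$ is a bounded operator between Hilbert spaces, then $AS\in\gamma(\mathcal{V};X)$ and $\|AS\|_{\gamma(\mathcal{V};X)}\le\|A\|_{\gamma(\mathcal{U};X)}\|S\|$.

\section{Wiener integration for cylindrical fractional processes}\label{sec:integration}

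In this section, the definitions of \cite{CMO} are recalled and the main theorem is proved. Fix $H\in(0,1)$, a separable Hilbert space $U$, and an interval $T\subseteq\R$.

\begin{definition}
A \emph{$U$-cylindrical $H$-fractional process} is a family $Z=(Z_t)_{t\in T}$ of bounded linear maps $U\to L^2(\Omega)$ whose values are centered and satisfy \eqref{eq:cov}. It \emph{lives in $\Hn$} if $Z_t(u)\in\Hn$ for all $t\in T$ and $u\in U$.
\end{definition}

From now on, $Z$ is such a process and lives in $\Hn$.

\subsection{The scalar case}

Let $\mathscr{E}(T)$ be the span of the indicators $\one_{[a,b)}$ with $a<b$ in $T$, and let $\D(T)$ be its completion for the inner product
\[
 \langle\one_{[a,b)},\one_{[c,d)}\rangle_{\D(T)}:=R_H(b,d)-R_H(a,d)-R_H(b,c)+R_H(a,c).
\]
Denote by $\D(T;U)$ the Hilbert tensor product of $\D(T)$ and $U$. By \eqref{eq:cov}, the assignment $\one_{[a,b)}\otimes u\mapsto Z_b(u)-Z_a(u)$ preserves inner products. Its values lie in the closed subspace $\Hn$ of $L^2(\Omega)$, so it extends to a linear isometry
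\[
 I_T:\D(T;U)\longrightarrow\Hn ,
\]
which is the scalar Wiener integral. In particular, $I_T^*I_T$ is the identity. This isometry also shows that nothing was lost by assuming $\dim V=\infty$: the space $\D(T;U)$ is infinite-dimensional, except in the trivial case when it is zero.

\subsection{The vector case}

\begin{definition}
A bilinear map $G:X^*\times U\to\D(T)$ is \emph{weakly integrable} if $\varphi\mapsto G(\varphi,\cdot)$ is a bounded map from $X^*$ into the Hilbert--Schmidt operators $U\to\D(T)$. Under the canonical identification of these operators with $\D(T;U)$, this map is denoted by $\Gb:X^*\to\D(T;U)$. A weakly integrable $G$ is \emph{integrable with respect to $Z$} if there is $\xi\in L^0(\Omega;X)$, called its \emph{integral}, such that
\[
 \langle\varphi,\xi\rangle=I_T(\Gb\varphi)\quad\text{almost surely, for every }\varphi\in X^*.
\]
\end{definition}

The adjoint $\Gb^*$ maps $\D(T;U)$ into $X^{**}$. The statement $\Gb^*\in\gamma(\D(T;U);X)$ includes the assertion that its values lie in $X$.

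\begin{definition}
The space $X$ is \emph{$n$-good} if there is a constant $\kappa$ such that
\[
 \Big\|\sum_{k=1}^m\varepsilon_kx_k\Big\|_2\le\kappa\,\Big\|\sum_{k=1}^m\varepsilon_k'x_k\Big\|_2
\]
for all $m\in\N$, all $x_1,\dots,x_m\in X$, and all orthonormal systems $(\varepsilon_k)_{k\le m}$ and $(\varepsilon'_k)_{k\le m}$ in $\Hn$.
\end{definition}

The main result can now be stated.

\begin{theorem}\label{thm:main}
Let $Z$ live in $\Hn$, let the Banach space $X$ be $n$-good, and let $G$ be weakly integrable. Then $G$ is integrable with respect to $Z$ if and only if $\Gb^*\in\gamma(\D(T;U);X)$. When this is so, the integral $\xi$ satisfies
\begin{equation}\label{eq:main}
 \|\xi\|_{L^r(\Omega;X)}\eqsim\|\Gb^*\|_{\gamma(\D(T;U);X)}
\end{equation}
for every $r\in(0,\infty)$, with constants that depend only on $r$, $n$, and $\kappa$.
\end{theorem}

\begin{proof}
\textit{Step 1: An isomorphism.} For an operator $A=\sum_{k=1}^m\langle\,\cdot\,,\varepsilon_k\rangle x_k$ from $\Hn$ to $X$, with $\varepsilon_1,\dots,\varepsilon_m$ orthonormal, put $\Lambda A:=\sum_{k=1}^m\varepsilon_kx_k$. Then
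\begin{equation}\label{eq:Lambda}
 \langle\varphi,\Lambda A\rangle=A^*\varphi\quad(\varphi\in X^*),\qquad
 \kappa^{-1}\|A\|_{\gamma(\Hn;X)}\le\|\Lambda A\|_2\le\kappa\|A\|_{\gamma(\Hn;X)} .
\end{equation}
The identity shows that $\Lambda$ is well defined and linear. The inequalities are $n$-goodness applied to the systems $(\varepsilon_k)_{k\le m}$ and $(g_k)_{k\le m}$. By continuity, $\Lambda$ extends to $\gamma(\Hn;X)$, and \eqref{eq:Lambda} remains valid. As $\Lambda$ is bounded below, its range is the closure of the finite sums, which is $\Hn(X)$ by Lemma~\ref{lem:density}.

\textit{Step 2: Sufficiency.} Suppose that $\Gb^*\in\gamma(\D(T;U);X)$. By the ideal property, $A:=\Gb^*I_T^*$ belongs to $\gamma(\Hn;X)$. Since $A^*=I_T\Gb$, the identity in \eqref{eq:Lambda} says that $\Lambda A$ is an integral of $G$.

\textit{Step 3: Necessity and moments.} Let $\xi$ be an integral of $G$. Then $\xi\in\Hn(X)$, because $I_T$ takes values in $\Hn$. By Step 1, $\xi=\Lambda A$ for some $A\in\gamma(\Hn;X)$, and $A^*=I_T\Gb$ by \eqref{eq:Lambda}. Taking adjoints and then composing with $I_T$ gives
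\[
 A=\Gb^*I_T^*\qquad\text{and}\qquad\Gb^*=AI_T .
\]
By the second equality, $\Gb^*$ is $X$-valued and $\gamma$-radonifying. By both equalities and the ideal property, $A$ and $\Gb^*$ have the same $\gamma$-radonifying norm. Now \eqref{eq:main} follows from \eqref{eq:Lambda} for $r=2$, and from Corollary~\ref{cor:moments} for every other $r$.
\end{proof}

\begin{remark}
The case $r=0$ noted in \cite[Remark 3.20]{CMO} is covered as well. By \eqref{eq:quantile}, a sequence in $\Hn(X)$ that is Cauchy in probability is Cauchy in $L^2(\Omega;X)$. Hence the integrals of a sequence $(G_m)$ of integrable maps converge in probability exactly when $(\Gb_m^*)$ converges in $\gamma(\D(T;U);X)$.
\end{remark}

\begin{example}
Let $X$ be a closed subspace of $\ell^p$, where $1\le p<\infty$. For an orthonormal system $(\varepsilon_k)$ in $\Hn$, two applications of Corollary~\ref{cor:moments} give
\[
 \Big\|\sum_k\varepsilon_kx_k\Big\|_2^p\eqsim\sum_i\E\Big|\sum_k\varepsilon_kx_k(i)\Big|^p\eqsim\sum_i\Big(\sum_k|x_k(i)|^2\Big)^{p/2}.
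\]
Thus $X$ is $n$-good, as in \cite[Proposition 3.14]{CMO}. For each $p\ne2$, some of these subspaces fail the approximation property \cite{Dav73,Sza78}. Theorem~\ref{thm:main} therefore applies to strictly more spaces than \cite[Theorem 3.19]{CMO}.
\end{example}

\appendix
\section{Scalar integrands and homogeneous Sobolev spaces}\label{sec:sobolev}

In applications of Theorem~\ref{thm:main}, one uses the description of $\D(T)$ in \cite[Proposition 2.6]{CMO}; see \cite{Jol07,PT00} for the earlier results on fractional Brownian motion. A proof is included for completeness. Its first step is the classical spectral computation.

Put $\alpha:=\frac12-H$, so that $|\alpha|<\frac12$, and let $\hat f(x):=\int e^{-ixt}f(t)\dd t$. The Hilbert space $\dot W^{\alpha,2}(\R)$ consists of the tempered distributions $F$ whose Fourier transform is a function with $\|F\|_{\dot W^{\alpha,2}}:=\||x|^\alpha\hat F\|_{L^2}<\infty$. Let $\dot W^{\alpha,2}(T)$ be the closed subspace of its real elements supported in $\overline T$. This is the space used in \cite{CMO}, with each distribution on $T$ identified with its extension by zero.

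\begin{proposition}
The spaces $\D(T)$ and $\dot W^{\alpha,2}(T)$ coincide, and their norms are proportional.
\end{proposition}

\begin{proof}
\textit{Step 1: The norms.} By scaling, there is $c_H\in(0,\infty)$ such that
\[
 \|\one_{[a,b)}\|_{\dot W^{\alpha,2}}^2=\int_{\R}\frac{|e^{-iax}-e^{-ibx}|^2}{|x|^{1+2H}}\dd x
 =c_H|b-a|^{2H}=c_H\|\one_{[a,b)}\|_{\D(T)}^2 .
\]
An inner product on $\mathscr{E}(T)$ is determined by the norms of these indicators, in view of the identity
\[
 2\langle v_b-v_a,v_d-v_c\rangle=\|v_d-v_a\|^2+\|v_c-v_b\|^2-\|v_d-v_b\|^2-\|v_c-v_a\|^2 .
\]
The two norms are thus proportional on $\mathscr{E}(T)$. It remains to show that every $F\in\dot W^{\alpha,2}(T)$ lies in the closure $M$ of $\mathscr{E}(T)$ in $\dot W^{\alpha,2}(\R)$.

\textit{Step 2: Unbounded intervals.} After a translation and a reflection, $\overline T$ is $\R$ or $[0,\infty)$. For $a>0$, let $\rho_a:=a^{-1}\one_{[0,a)}$ and $\psi_a:=\rho_a-\rho_{1/a}$. The function $\hat\psi_a$ is $O(|x|)$ at zero and $O(1/|x|)$ at infinity, so both functions $|x|^{\pm\alpha}\hat\psi_a$ are bounded. Convolution with $\psi_a$ therefore maps $\dot W^{\alpha,2}(T)$ into $L^2(T)$, and it maps $L^2(T)$ continuously into $\dot W^{\alpha,2}(T)$.

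If $h\in L^2(T)$ has compact support, then $h*\psi_a=\int_Th(t)\psi_a(\cdot-t)\dd t$ is a Bochner integral of elements of $M$, and so it lies in $M$. By continuity, the same is true for every $h\in L^2(T)$. Hence $F*\psi_a*\psi_a\in M$. Since $|\hat\psi_a|\le2$ and $\hat\psi_a(x)\to1$ for $x\ne0$ as $a\to0$, dominated convergence gives $F*\psi_a*\psi_a\to F$ in $\dot W^{\alpha,2}(\R)$.

\textit{Step 3: Bounded intervals.} We may assume that $T$ is centered at zero. Dilations act strongly continuously on $L^2(|x|^{2\alpha}\dd x)$, and hence on $\dot W^{\alpha,2}(\R)$. It is therefore enough to treat $F$ with compact support in the interior of $T$. Then $\hat F$ is continuous, and since $\hat\rho_a$ is $O(1/|x|)$ at infinity, $h:=F*\rho_a$ is a compactly supported function in $L^2(\R)$. For small $a$, all translates $\rho_a(\cdot-t)$ with $t\in\operatorname{supp}h$ belong to $\mathscr{E}(T)$. As in Step 2, $F*\rho_a*\rho_a$ lies in $M$ and tends to $F$ as $a\to0$.
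\end{proof}

\end{document}
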